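\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newenvironment{pf}{\noindent{\sc Proof}: }{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The Local and Global Structure of Lorentzian Manifolds with Imaginary Killing Spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a Lorentzian metric admits an imaginary Killing spinor near a point if and only if it is isometric there to one of five normal forms built from Riemannian and Sasakian data. No points are excluded, not even those where the Dirac current changes its causal type. A compact Lorentzian manifold of dimension at least four with an imaginary Killing spinor is Einstein--Sasaki, so none exists in even dimension. In dimension three there is one further compact family. In the complete and simply connected case, either the Dirac current is everywhere lightlike or the manifold is a warped product of a hyperbolic space and an Einstein--Sasaki space.
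\end{abstract}

\section{Introduction}

A Killing spinor on a semi-Riemannian spin manifold is a non-trivial solution of $\nabla_X\varphi=\lambda X\cdot\varphi$ with a constant $\lambda$. In Riemannian geometry the complete manifolds with such a field were described by Baum \cite{Bau89} for imaginary $\lambda$ and by B\"ar \cite{Bar93} for real $\lambda$. In particular, imaginary Killing spinors do not exist on compact Riemannian manifolds. Bohle \cite{Boh03} treated real $\lambda$ in Lorentzian signature.

The Lorentzian case with imaginary $\lambda$ was taken up by Leitner \cite{Lei03}, who sorted the solutions by the algebraic type of a parallel $2$-form on the metric cone. His Theorem 5.3 produces spaces conformal to Brinkmann spaces, warped products and Einstein--Sasaki spaces. It is a local result, it describes the lightlike case only up to a conformal factor, and it leaves open a class of decomposable cones as well as the points where the Dirac current changes its causal type.

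Much has since been learned about generic points. A conformal classification of Lorentzian twistor spinors off a singular set is given in \cite{Lei07}. Alekseevsky, Cort\'es, Galaev and Leistner \cite{ACGL09} describe the base of a decomposable cone on a dense open set, also for a complete base. Cones with a parallel null line or null plane are treated, again on a dense open set, in \cite{ACL19}, and cones with a parallel vector field over a complete base in \cite{Lst20}. In dimension four the lightlike case consists of the waves of Siklos \cite{Sik85}. Hirsch and Zhang \cite{HZ25} recently showed, in all dimensions, that asymptotically anti-de Sitter initial data saturating the BPS bound lie in a Siklos wave or in a stationary vacuum space.

In this paper we remove the restriction to generic points and then pass to global statements. There are three results.

First, we give a list of five metrics which is necessary and sufficient for the existence of an imaginary Killing spinor near an arbitrary point (Theorem \ref{local}). The forms at generic points are those of the papers above, or sharpenings of them. The main new entry is the form along the hypersurface where the Dirac current changes type. This hypersurface joins two asymptotically conical Ricci-flat ends.

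Second, a complete simply connected manifold has an imaginary Killing spinor whose Dirac current is not everywhere lightlike exactly when it is globally a warped product of a hyperbolic space and an Einstein--Sasaki space (Theorem \ref{complete}).

Third, we classify the compact case without assuming completeness or the Einstein condition (Theorem \ref{compact}). The manifold is Einstein--Sasaki, or it is a one-parameter deformation of an anti-de Sitter $3$-manifold. The essential point is that a lightlike Dirac current yields a global vector field of constant divergence $(n-1)(n-3)$, where $n$ is the dimension. To our knowledge this obstruction has not been noticed before.

The paper is organized as follows. Section 2 fixes notation and collects facts on Killing spinors and parallel spinors. Section 3 recalls the cone, and Section 4 contains the linear algebra of its parallel $2$-form. In Section 5 we go through the three resulting types and collect them in the local theorem. Section 6 deals with complete and with compact manifolds.

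\section{Basic facts on spinors}

Throughout, $(M,g)$ is a smooth, connected, oriented and time-oriented Lorentzian spin manifold without boundary, of dimension $n\geq3$ and signature $(-+\dots+)$. Spinors are complex and $X\cdot X=-g(X,X)$. We write $2\,du\,dv$ for $du\otimes dv+dv\otimes du$. An \emph{imaginary Killing spinor} is a spinor field $\varphi\not\equiv0$ with
\[\nabla_X\varphi=\lambda X\cdot\varphi,\qquad \lambda=\pm\tfrac i2 .\]
The value of $|\lambda|$ only fixes the scale of $g$. Such a field has no zeros. Its \emph{Dirac current} $V$ is defined by $g(V,X)=-\la X\cdot\varphi,\varphi\ra_S$, where $\la\cdot,\cdot\ra_S$ is the invariant indefinite Hermitian product on spinors.

\begin{prop}[{\cite[Section 2]{Lei03}, \cite{BL04}}]\label{basic}
The Dirac current of a non-zero spinor is non-zero and causal. Where it is lightlike, $V\cdot\varphi=0$. If $\varphi$ is an imaginary Killing spinor, then $V$ is a Killing field, and if $V$ is timelike, then $\Ric=-(n-1)g$.
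\end{prop}

Let $z>0$ be a function, $\tilde g=z^2g$ and $Z_0=-\grad_g\log z$. With the usual identification of the spinor bundles, the formulas for a conformal change read
\begin{align}
\tilde\nabla_XY&=\nabla_XY-g(Z_0,X)Y-g(Z_0,Y)X+g(X,Y)Z_0,\label{confLC}\\
\tilde\nabla_X(z^{1/2}\varphi)&=z^{1/2}\big(\nabla_X\varphi+\tfrac12X\cdot Z_0\cdot\varphi\big).\label{confspin}
\end{align}
Hence a spinor field with $Z_0\cdot\varphi=-2\lambda\varphi$ is Killing for $g$ if and only if $z^{1/2}\varphi$ is parallel for $\tilde g$.

In local statements we pass to small contractible neighbourhoods without comment. There a metric connection has a (non-trivial) parallel spinor if and only if its holonomy algebra annihilates a non-zero spinor. The spinor module of an orthogonal sum consists of one or two copies of the tensor product of the spinor modules of the summands. So \emph{a product has a parallel spinor if and only if both factors have one}.

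\begin{definition}
Let $(h_u)_{u\in I}$ be a smooth family of Riemannian metrics on a manifold $N$. On the Euclidean bundle $(TN,h_u)$ over $I\times N$ consider the metric connection
\[D_XY=\nabla^{h_u}_XY\quad(X\in TN),\qquad D_{\partial_u}Y=\partial_uY+\tfrac12h_u^{-1}\dot h_uY .\]
We call the family \emph{admissible} if $D$ has a parallel spinor. If $N$ is a point, the condition is empty.
\end{definition}

Every member of an admissible family has a parallel spinor and is therefore Ricci-flat. Such families are the known local data for Lorentzian metrics with a lightlike parallel spinor, see \cite{LL17} and, for closed $N$, \cite{AGK26}. We need only the following standard facts.

\begin{lemma}\label{screen}
Let $k=2\,du\,dv+H\,du^2+h_u$ with $\partial_vH=0$. The following are locally equivalent: $k$ has a parallel spinor; $k$ has a parallel spinor annihilated by $\partial_v$; the family $(h_u)$ is admissible.

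Moreover, $(dz^2+h_u)$ is admissible if and only if $(h_u)$ is, and $(u^2h)_{u>0}$ is admissible if and only if $h$ has a parallel spinor.
\end{lemma}

\begin{pf}
The field $l=\partial_v$ is parallel and lightlike. If $\psi$ is parallel, then $\psi$ or $l\cdot\psi$ is a non-trivial parallel spinor annihilated by $l$. The holonomy algebra lies in $\mathfrak{so}(l^\perp/l)\ltimes(l\wedge l^\perp)$. On the kernel of Clifford multiplication by $l$, the ideal $l\wedge l^\perp$ acts trivially and $\mathfrak{so}(l^\perp/l)$ acts by its spinor representation. By the Koszul formula the connection induced on $l^\perp/l$ is the pull-back of $D$, whatever $H$ is. This proves the equivalences.

For $(dz^2+h_u)$, the connection $D$ is the sum of a trivial line and the connection of $(h_u)$. For $(u^2h)$, the map $Y\mapsto Y/u$ identifies $D$ with the pull-back of $\nabla^h$.
\end{pf}

\section{The cone}

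The cone over $M$ is $\hat M=\R_+\times M$ with the metric $\la\cdot,\cdot\ra=-dr^2+r^2g$ of signature $(2,n-1)$. We identify $M$ with $\{r=1\}$. With the Euler field $\xi=r\partial_r$ and vector fields $X,Y$ on $M$ we have
\begin{equation}\label{cone}
\hat\nabla\xi=\Id,\qquad\hat\nabla_XY=\nabla_XY+g(X,Y)\xi,\qquad\hat R(\cdot,\cdot)\xi=0 .
\end{equation}
The cone is flat if and only if $g$ has constant curvature $-1$. It is Ricci-flat if and only if $\Ric=-(n-1)g$.

We call a Lorentzian manifold $(M_1^{2m+1},g_1)$ \emph{Einstein--Sasaki} if its cone is Ricci-flat and K\"ahler. If $J$ is the complex structure, then $J\xi$ is the Reeb field. We allow $m=0$, in which case $g_1=-dt^2$. The holonomy algebra of such a cone lies in $\mathfrak{su}(1,m)$, which annihilates a non-zero spinor.

\begin{theorem}[{\cite{Bar93}, \cite{Boh03}, \cite[Sections 3 and 4]{Lei03}}]\label{corr}
Killing spinors on $M$ with $\lambda=\pm\frac i2$ correspond to parallel spinors on $\hat M$ if $n$ is even, and to parallel half spinors if $n$ is odd, the chirality depending on the sign of $\lambda$.

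The $2$-form associated with such a parallel spinor, viewed as a skew-adjoint endomorphism $A$ of $T\hat M$, is parallel and satisfies $A\xi=V$ along $M$. For every unit timelike vector $T$, the vector $AT$ is the Dirac current of a non-zero spinor on the Minkowski space $T^\perp$. In particular,
\begin{equation}\label{star}
AT\ \text{ is non-zero and causal for every timelike }T .
\end{equation}
\end{theorem}

Similarly, a Riemannian cone $dr^2+r^2g_2$ has a parallel spinor if and only if $g_2$ has a Killing spinor with Killing number $\pm\frac12$ \cite{Bar93}. Locally this is no condition when the base has dimension $0$ or $1$. We also use the following well-known lemma.

\begin{lemma}\label{euler}
Let $\eta$ be a vector field with $\nabla\eta=\Id$ on a semi-Riemannian manifold. Near a point where $\la\eta,\eta\ra\neq0$, the metric is a cone $\pm dr^2+r^2g'$ with $\eta=r\partial_r$. Near a zero of $\eta$, the metric is flat.
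\end{lemma}

\begin{pf}
The field $\eta$ is the gradient of $\frac12\la\eta,\eta\ra$, and the Lie derivative of the metric along $\eta$ is twice the metric. This gives the first claim with $r^2=|\la\eta,\eta\ra|$. In normal coordinates centred at a zero, the flow of $\eta$ is $x\mapsto e^ax$. It preserves the $(1,3)$ curvature tensor, whose components therefore satisfy $R(x)=e^{2a}R(e^ax)$. Let $a\to-\infty$.
\end{pf}

\section{Normal forms for the operator $A$}

We put $(a\wedge b)X=\la a,X\ra b-\la b,X\ra a$. The following trichotomy is essentially the one which \cite[Section 4]{Lei03} extracts from Boubel's table of normal forms. Our Type $(II)$ covers the cases that lead to the Types $(II_a)$ and $(II_b)$ there. We give a direct proof.

\begin{lemma}\label{types}
A skew-adjoint operator $A$ on $E=\R^{2,n-1}$ with property \eqref{star} is of exactly one of the following types.
\begin{itemize}
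\item[$(I_a)$] $A=l_1\wedge l_2$, where $l_1,l_2$ span a totally lightlike plane.
\item[$(I_b)$] $A=l\wedge t$, where $l$ is lightlike, $\la t,t\ra=-1$ and $\la l,t\ra=0$.
\item[$(II)$] For some $\nu>0$ the generalized eigenspace $E_1$ of $A^2$ for the eigenvalue $-\nu^2$ is non-degenerate of index $2$.
\end{itemize}
In Type $(II)$, the vector $AT$ is timelike for all timelike $T$, the space $E_2=E_1^\perp$ is Euclidean, and $E_1$ carries an orthogonal complex structure $J$ which is a polynomial in $A$.
\end{lemma}

\begin{pf}
The types exclude each other: $A^2=0$ in the first, $A^2\neq0=A^3$ in the second, and $A$ is not nilpotent in the third.

We use the S-lemma \cite{PT07}: if $q_1,q_2$ are real quadratic forms, $q_1$ takes a negative value, and $q_1\leq0$ implies $q_2\leq0$, then $q_2\leq\mu q_1$ for some $\mu\geq0$. By \eqref{star} and continuity we obtain $\mu\geq0$ with
\begin{equation}\label{slemma}
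\la AX,AX\ra\leq\mu\la X,X\ra\qquad\text{for all }X\in E .
\end{equation}

Suppose $\mu=0$. The image of $A$ is then negative semidefinite, so it has dimension at most $2$. As $A\neq0$ is skew, the image is a plane and $A$ is the wedge product of a basis of it. According as the metric has rank $0$, $1$ or $2$ on this plane, we obtain Type $(I_a)$, $(I_b)$ or $(II)$. In the last case $E_1$ is the image, so $AT$ is timelike.

Suppose $\mu>0$. Then $AT$ is timelike by \eqref{slemma}. The operator $B=A^2+\mu$ is self-adjoint and $\la BX,X\ra\geq0$. Split $E=E_0\oplus E'$ orthogonally and $B$-invariantly, with $B$ nilpotent on $E_0$ and invertible on $E'$. On $E'$ the form $\la B\cdot,\cdot\ra$ is positive definite and $B$ is symmetric for it. So $B|_{E'}$ is diagonalizable with real eigenvalues $c\neq0$, and the metric is definite on each eigenspace, with the sign of $c$.

If some $c$ is negative, let $E_1$ be its eigenspace. It is $A$-invariant and $A^2=c-\mu<0$ on it. So it has even dimension and is a negative definite plane. If all $c$ are positive, then $E_1=E_0$ has index $2$ and $\nu^2=\mu$.

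Finally put $J=A(-A^2)^{-1/2}$ on $E_1$. The root is given by a finite binomial series, because $A^2+\nu^2$ is nilpotent there. Then $J$ is skew-adjoint and $J^2=-1$.
\end{pf}

The operator $A$ of an imaginary Killing spinor is parallel. So it has the same type at all points, and we call this the type of $\varphi$.

\section{The local structure}

In this section $\varphi$ is an imaginary Killing spinor on $M$.

\subsection{Type $(I_a)$}

The image $P$ of $A$ is a parallel bundle of totally lightlike planes. It contains $V=A\xi$, so $V$ is everywhere lightlike. Since $\xi\notin\ker A=P^\perp$, a partition of unity gives a global section $\zeta$ of $P|_M$ with $\la\zeta,\xi\ra=1$. It is unique up to adding a multiple of $V$. We can write $\zeta=Z-\xi$, where $Z$ is a vector field on $M$ with
\[g(Z,Z)=1,\qquad g(Z,V)=0 .\]
From $A\xi=V$ we get $A=\zeta\wedge V$. Now insert \eqref{cone} into $\hat\nabla_XV=AX$ and $\hat\nabla_X\zeta\in P$. This gives a $1$-form $\beta$ with
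\begin{equation}\label{VZ}
\nabla_XV=g(Z,X)V-g(V,X)Z,\qquad\nabla_XZ=X-g(Z,X)Z+\beta(X)V .
\end{equation}
These are the equations of \cite{ACL19} for a parallel null plane. Here they hold on all of $M$.

\begin{prop}\label{Ia}
If $\varphi$ is of Type $(I_a)$, then near every point
\begin{equation}\label{m1}
g=z^{-2}\big(dz^2+2\,du\,dv+H(u,z,x)\,du^2+h_u\big),\qquad V=\partial_v,
\end{equation}
where $z>0$ and $(h_u)$ is an admissible family on an $(n-3)$-manifold with coordinates $x$. Conversely, for every admissible family and every smooth $H$, this metric locally has an imaginary Killing spinor.
\end{prop}

\begin{pf}
By \eqref{VZ}, $dV^\flat=2Z^\flat\wedge V^\flat$. So locally $V^\flat=z^{-2}du$ with $z>0$, and $(Z^\flat+dz/z)\wedge V^\flat=0$. Hence $Z_0=-\grad\log z$ differs from $Z$ by a multiple of $V$, and it satisfies \eqref{VZ} with some $1$-form $\beta_0$. Since $\nabla Z_0^\flat$ is symmetric, $\beta_0$ is a multiple of $V^\flat$.

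Let $\tilde g=z^2g$. The $\tilde g$-gradients of $u$ and $z$ are $V$ and $K=-Z_0/z$, and $K$ is a $\tilde g$-unit field orthogonal to $V$. From \eqref{confLC} and \eqref{VZ} we get
\[\tilde\nabla V=0,\qquad\tilde\nabla_XK=-z^{-1}\beta_0(X)V .\]
In particular $[V,K]=0$. Complete $u,z$ to coordinates $(u,v,z,x)$ with $V=\partial_v$ and $K=\partial_z$. Then
\[\tilde g=dz^2+2\,du\,dv+H\,du^2+2\,du\,\theta+h ,\]
where $\theta=\theta_idx^i$ and $h=h_{ij}dx^idx^j$. We have $\mathcal L_V\tilde g=0$, and $\mathcal L_K\tilde g$ is a multiple of $du^2$. So $H$ is independent of $v$, while $\theta$ and $h$ depend only on $(u,x)$. Transporting the coordinates $x$ with the flow of $\partial_u-h^{-1}\theta$ removes $\theta$ and gives \eqref{m1}.

Differentiating $V\cdot\varphi=0$ and using \eqref{VZ} gives $-g(V,X)(Z_0\cdot\varphi+2\lambda\varphi)=0$ for all $X$. By \eqref{confspin}, $z^{1/2}\varphi$ is $\tilde g$-parallel. So $(h_u)$ is admissible by Lemma \ref{screen}.

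Conversely, let $g$ be given by \eqref{m1} with $(h_u)$ admissible. By Lemma \ref{screen}, the space of $\tilde g$-parallel spinors annihilated by $\partial_v$ is non-zero. Clifford multiplication by $\partial_z$ preserves this space, since $\partial_z\perp\partial_v$ and $\tilde\nabla_X\partial_z\in\R\partial_v$. Its square is $-1$, so it has an eigenvector $\psi$ with eigenvalue $\pm i$. By \eqref{confspin}, $z^{-1/2}\psi$ is an imaginary Killing spinor for $g$.
\end{pf}

If $h_u=h$ is independent of $u$ and $H=H(u,z)$, then the conformal change formula for the Ricci tensor gives
\begin{equation}\label{ricci}
\Ric+(n-1)g=-\tfrac12\big(H_{zz}-\tfrac{n-2}{z}H_z\big)\,du^2 .
\end{equation}

\subsection{Type $(I_b)$}

Write locally $A=l\wedge t$. Since $A^2X=\la l,X\ra l$, the field $l$ is determined up to sign and is parallel. Let $U=\la\xi,l\ra$, so that $l$ is the gradient of $U$ on the cone.

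\begin{lemma}\label{split}
The field $t$ can be chosen parallel. So the cone is locally a product $(\R,-dT^2)\times L$ with $t=\partial_T$ and $\xi=T\partial_T+\eta$. Here $L$ is a Lorentzian $n$-manifold with a parallel spinor, $l$ is tangent to $L$, and $\nabla\eta=\Id$ on $L$.

On $M$ we have $V=Ut+Tl$, $g(V,V)=-U^2$, $\operatorname{Hess}U=Ug$ and $dU\neq0$. Thus $V$ is timelike off the set $\mathcal Z=\{U=0\}$, which is empty or a hypersurface.
\end{lemma}

\begin{pf}
From $\hat\nabla A=0$ we get $\hat\nabla t=\vartheta\otimes l$ for a $1$-form $\vartheta$. So $\hat R(X,Y)t=d\vartheta(X,Y)\,l$. Pairing with $\xi$ and using \eqref{cone} gives $U\,d\vartheta=0$. As $U\neq0$ on a dense set, $\vartheta=df$ locally, and $t-fl$ is parallel.

Put $T=-\la\xi,t\ra$ and $\eta=\xi-Tt$. The product structure and the formulas now follow from $\hat\nabla\xi=\Id$, $V=A\xi$ and \eqref{cone}. Finally, $dU\neq0$ on $M$ because $l$ is not a multiple of $\xi$.
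\end{pf}

In this product $M$ is the hypersurface $\la\eta,\eta\ra-T^2=-1$. On $L$ we have $\la\eta,l\ra=U$ and $[l,\eta]=l$. The next statement is a version of the warped product in \cite[Section 5.2]{Lei03} and \cite{ACL19}. We prove it because its coordinates are needed later.

\begin{prop}\label{Ib1}
If $\varphi$ is of Type $(I_b)$, then near every point outside $\mathcal Z$
\begin{equation}\label{m2}
g=z^{-2}\big(dz^2-d\tau^2+h\big),\qquad z=1/|U|,\qquad V=\partial_\tau,
\end{equation}
where $h$ is a Riemannian metric with a parallel spinor. Conversely, every such metric locally has an imaginary Killing spinor.
\end{prop}

\begin{pf}
Replacing $(l,t)$ by $(-l,-t)$ we may assume $U>0$. On $L$ put $W=\la\eta,\eta\ra/2U$. Then $\grad W=(\eta-Wl)/U$ is lightlike and $\la\grad W,l\ra=1$. The gradients of $U$ and $W$ span the integrable distribution $\operatorname{span}(l,\eta)$. Let $x$ be a full set of first integrals of it.

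In the coordinates $(U,W,x)$ the metric of $L$ is $2\,dU\,dW+G_{ij}dx^idx^j$, with $l=\partial_W$ and $\eta=U\partial_U+W\partial_W$. As $l$ is Killing and $\eta$ is homothetic, $G=U^2h$ with $h$ depending only on $x$. So the cone metric is
\begin{equation}\label{cone2}
-dT^2+2\,dU\,dW+U^2h ,
\end{equation}
and $h$ has a parallel spinor by Lemma \ref{screen}. The substitution $U=1/z$, $T=\tau/z$, $W=(\tau^2-z^2)/2z$ parametrizes the hypersurface $2UW-T^2=-1$ and gives \eqref{m2}.

For the converse, take a parallel spinor of $dz^2-d\tau^2+h$ which is an eigenvector of $\partial_z$, and apply \eqref{confspin}.
\end{pf}

These coordinates break down on $\mathcal Z$. There we replace $W$ by a solution of the eikonal equation.

\begin{prop}\label{Ib2}
Let $\varphi$ be of Type $(I_b)$ and $p\in\mathcal Z$. Then near $p$ either $g$ has constant curvature $-1$, or
\begin{equation}\label{m3}
g=dy^2+\cosh^2\!y\,\big(2\,ds\,dv-s^2dv^2\big)+\sinh^2\!y\;\gamma_{s\coth y},
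\end{equation}
with $y>0$, $V=\partial_v$ and $\mathcal Z=\{s=0\}$. Here $(\gamma_w)_{|w|<\varepsilon}$ is a smooth family of Riemannian metrics on an $(n-3)$-manifold such that the family
\begin{equation}\label{hU}
h_U=dY^2+Y^2\gamma_{U/Y}\qquad(Y>0)
\end{equation}
is admissible. Conversely, every such metric locally has an imaginary Killing spinor.
\end{prop}

\begin{pf}
We work in $L$ and denote the projection of $p$ again by $p$. At $p$ the vector $\eta$ is orthogonal to $l$, so it is a multiple of $l$ or spacelike. If $\eta(p)=cl$, then $\eta-cl$ has covariant derivative $\Id$ and vanishes at $p$. By Lemma \ref{euler}, $L$ is flat near $p$, and $g$ has constant curvature. Assume from now on that $\eta(p)$ is spacelike.

\emph{The function $W$.} The fields $l$ and $\eta$ are independent near $p$ and tangent to $\mathcal N=\{U=0\}\subset L$. Choose a submanifold $\Sigma\ni p$ of codimension $2$ in $\mathcal N$ transversal to their span. With the flows $\Phi^\eta,\Phi^l$, define $W_0$ on $\mathcal N$ by
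\[W_0\big(\Phi^\eta_a\Phi^l_b(x)\big)=e^ab,\qquad x\in\Sigma .\]
In the coordinates $(a,b,x)$ we have $\eta=\partial_a$ and, because $[l,\eta]=l$, also $l=e^{-a}\partial_b$. Hence $l(W_0)=1$ and $\eta(W_0)=W_0$.

Consider the Cauchy problem
\[\la dW,dW\ra=0,\qquad W|_{\mathcal N}=W_0 .\]
If a covector $\alpha$ at a point of $\mathcal N$ extends $dW_0$, then $\la\alpha+c\,dU,\alpha+c\,dU\ra=\la\alpha,\alpha\ra+2c$. So there is exactly one lightlike extension, and the problem is non-characteristic. It therefore has a unique smooth solution $W$ near $p$. The functions $W\circ\Phi^l_b-b$ and $e^{-a}W\circ\Phi^\eta_a$ solve the same problem. By uniqueness,
\[l(W)=1,\qquad\eta(W)=W .\]

\emph{The function $Y$.} Define $Y>0$ near $p$ by $Y^2=\la\eta,\eta\ra-2UW$. Then
\[Y\grad Y=\eta-U\grad W-W\,l .\]
Taking products with $l$, $\grad W$ and $\eta$ shows that $\grad Y$ is orthogonal to $l$ and to $\grad W$, that $\eta(Y)=Y$, and hence that $\grad Y$ is a unit field.

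\emph{The metric of $L$.} The gradients of $U,W,Y$ span the same distribution as $l,\eta,\grad W$. It is integrable, because $[l,\eta]=l$, $[l,\grad W]=0$ and $[\eta,\grad W]=-\grad W$. Let $x$ be a full set of first integrals. In the coordinates $(U,W,Y,x)$ the metric is $2\,dU\,dW+dY^2+G_{ij}dx^idx^j$, and
\[l=\partial_W,\qquad\eta=U\partial_U+W\partial_W+Y\partial_Y .\]
So $G$ is independent of $W$ and homogeneous of degree $2$ in $(U,Y)$. This means $G=Y^2\gamma_{U/Y}$ for a smooth family $\gamma_w$. The cone metric is therefore
\begin{equation}\label{cone3}
-dT^2+2\,dU\,dW+dY^2+Y^2\gamma_{U/Y},
\end{equation}
and \eqref{hU} is admissible by Lemma \ref{screen}.

\emph{The metric of $M$.} The hypersurface $M$ is $2UW+Y^2-T^2=-1$. Replacing $(l,t)$ by $(-l,-t)$ at the outset, we may assume $T(p)>0$. Near $p$ we parametrize $M$ by
\[U=s\cosh y,\quad T=(1+sv)\cosh y,\quad W=\big(v+\tfrac12sv^2\big)\cosh y,\quad Y=\sinh y .\]
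Since $2\,ds\,d(v+\frac12sv^2)-d(sv)^2=2\,ds\,dv-s^2dv^2$, the induced metric is \eqref{m3}. Also $\partial_v=U\partial_T+T\partial_W=V$.

Conversely, for any family $\gamma_w$ the field $T\partial_T+U\partial_U+W\partial_W+Y\partial_Y$ is a homothetic gradient for \eqref{cone3}, with covariant derivative $\Id$. By Lemma \ref{euler} and the substitution above, \eqref{cone3} is locally the cone over \eqref{m3}. If \eqref{hU} is admissible, this cone has a parallel spinor by Lemma \ref{screen}, and Theorem \ref{corr} applies.
\end{pf}

\begin{remark}\label{ends}\rm
For $U\neq0$ put $\rho=Y/U$ and $W'=W+Y^2/2U$. Then \eqref{cone3} takes the form \eqref{cone2}, with $W'$ in place of $W$ and
\[h=d\rho^2+\rho^2\gamma_{1/\rho}.\]
The two sides of $\mathcal Z$ thus correspond to the two Ricci-flat ends $\rho\to\pm\infty$, both asymptotic to the cone over $\gamma_0$. Admissibility of \eqref{hU} says that the ends carry parallel spinors which fit together at $1/\rho=0$. The hypersurface $\mathcal Z$ is a degenerate Killing horizon of $V$. For the relation between such horizons and conical ends in the AdS/CFT setting see \cite{HLW14}, where \eqref{m3} with a fixed round $\gamma$ appears, in static coordinates, as a form of the anti-de Sitter metric.
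\end{remark}

\subsection{Type $(II)$}

By Lemma \ref{types}, $V$ is timelike, so the cone is Ricci-flat by Proposition \ref{basic}. The splitting $T\hat M=E_1\oplus E_2$ and the complex structure $J$ on $E_1$ are parallel. Let $k\geq0$ be the rank of $E_2$ and write $\xi=\xi_1+\xi_2$. We define $y\geq0$ on $M$ by $\sinh y=|\xi_2|$. Then $\la\xi_1,\xi_1\ra=-\cosh^2y$.

Let $(H^k,g_{H^k})$ be the hyperbolic space of curvature $-1$, with $H^0$ a point. On $H^k$ the letter $y$ denotes the distance from a fixed origin. The splitting argument below is that of \cite{ACGL09}.

\begin{prop}\label{II}
Let $\varphi$ be of Type $(II)$. Near a point with $y>0$,
\begin{equation}\label{m4}
g=dy^2+\cosh^2\!y\;g_1+\sinh^2\!y\;g_2 ,
\end{equation}
and near a point with $y=0$,
\begin{equation}\label{m5}
g=g_{H^k}+\cosh^2\!y\;g_1 .
\end{equation}
Here $g_1$ is Lorentzian Einstein--Sasaki and $g_2$ is Riemannian with a Killing spinor of Killing number $\pm\frac12$. Conversely, all these metrics locally have an imaginary Killing spinor.
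\end{prop}

\begin{pf}
Locally the cone is a product $C_1\times C_2$ tangent to $E_1\oplus E_2$. Each $\xi_i$ is a vector field on $C_i$ with $\nabla\xi_i=\Id$. The factor $C_1$ is Ricci-flat K\"ahler and $\xi_1$ is timelike. By Lemma \ref{euler}, $C_1$ is a cone $-dr_1^2+r_1^2g_1$ over an Einstein--Sasaki space. The factor $C_2$ is Riemannian and has a parallel spinor.

Where $\xi_2\neq0$, it is a cone $dr_2^2+r_2^2g_2$. Then $M$ is given by $r_1=\cosh y$, $r_2=\sinh y$, which yields \eqref{m4}. Near a zero of $\xi_2$, it is an open subset of $\R^k$ with $\xi_2$ the position vector $x$. Then $M$ is given by $r_1^2-|x|^2=1$, which yields \eqref{m5}.

Conversely, the cones over \eqref{m4} and \eqref{m5} are locally such products, and both factors have parallel spinors.
\end{pf}

Lemma \ref{types} and Propositions \ref{Ia}, \ref{Ib1}, \ref{Ib2} and \ref{II} together prove the following theorem. Note that \eqref{m5} with $g_1=-dt^2$ is the metric of constant curvature $-1$.

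\begin{theorem}\label{local}
A Lorentzian metric $g$ in dimension $n\geq3$ admits an imaginary Killing spinor near a given point if and only if it is isometric near this point to one of the following.
\begin{enumerate}
\item $z^{-2}(dz^2+2\,du\,dv+H\,du^2+h_u)$, with $(h_u)$ admissible and $H$ an arbitrary function independent of $v$.
\item $z^{-2}(dz^2-d\tau^2+h)$, with $h$ Riemannian with a parallel spinor.
\item $dy^2+\cosh^2\!y\,(2\,ds\,dv-s^2dv^2)+\sinh^2\!y\;\gamma_{s\coth y}$, with the family $(dY^2+Y^2\gamma_{U/Y})$ admissible.
\item $dy^2+\cosh^2\!y\;g_1+\sinh^2\!y\;g_2$, with $g_1$ Lorentzian Einstein--Sasaki and $g_2$ Riemannian with a Killing spinor of Killing number $\pm\frac12$.
\item $g_{H^k}+\cosh^2\!y\;g_1$, with $k\geq0$ and $g_1$ Lorentzian Einstein--Sasaki.
\end{enumerate}
A spinor of Type $(I_a)$ has everywhere lightlike Dirac current and leads to case 1. A spinor of Type $(I_b)$ leads to case 2 where $V$ is timelike, and to case 3 or constant curvature where $V$ is lightlike. A spinor of Type $(II)$ has everywhere timelike Dirac current and leads to cases 4 and 5.
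\end{theorem}

In the asymptotically anti-de Sitter setting of \cite{HZ25}, a spinor of mixed causal type can be replaced by one that is everywhere lightlike or everywhere timelike. The next example shows that this fails locally.

\begin{example}\rm
Let $n=6$ and let
\[h=(1-R^{-4})^{-1}dR^2+R^2\big(\sigma_1^2+\sigma_2^2+(1-R^{-4})\sigma_3^2\big)\]
be the Eguchi--Hanson metric \cite{EH78}. It is hyperk\"ahler and nowhere flat. For a suitable radial arc length $\rho$, the quotient $\rho/R$ is analytic in $R^{-4}$ and equals $1$ at infinity. So $h=d\rho^2+\rho^2\gamma_{1/\rho}$ with $\gamma_w$ analytic across $w=0$.

By Remark \ref{ends}, the metric \eqref{cone3} has a parallel spinor for $U>0$. The holonomy algebra of an analytic connection is determined by its jet at one point \cite[II.10]{KN63}. So there is a parallel spinor near $U=0$ as well, and \eqref{m3} has an imaginary Killing spinor near each point of $\{s=0\}$.

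We claim that the Dirac current of \emph{every} such spinor is lightlike exactly on $\{s=0\}$. Work in the coordinates \eqref{cone2} on $U>0$. The curvature endomorphisms are those of $h$, and their common kernel is $\operatorname{span}(t,l,\partial_U)$. As $\hat\nabla_X\partial_U=X/U$ for $X$ tangent to the Eguchi--Hanson factor, the parallel vector fields form the space $\operatorname{span}(l,t)$. The operator $A'$ of the spinor preserves this space. Being skew, it satisfies $A'l\in\R l$ and $A't\in\R l$, with $A't\neq0$ by \eqref{star}.

Type $(II)$ is impossible, since its real eigenvectors lie in the Euclidean space $E_2$. In Type $(I_a)$ the image of $A'$ would contain $l$ and define a parallel lightlike line in $l^\perp/l$. The curvature endomorphisms have no non-zero real eigenvalues, so they would annihilate this line. But their common kernel in $l^\perp/l$ is the timelike line $\R t$. Hence $A'=l'\wedge t'$ is of Type $(I_b)$. The parallel lightlike field $l'$ is a multiple of $l$, and the claim follows from Lemma \ref{split}.
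\end{example}

\section{Complete and compact manifolds}

\subsection{The complete case}

For a Lorentzian manifold $(M_1,g_1)$ let $H^k\times_{\cosh}M_1$ denote $H^k\times M_1$ with the metric \eqref{m5}. It is complete if $M_1$ is complete, by repeated use of \cite[Section 2.2]{Lst20}. For $M_1=(\R,-dt^2)$ it is the universal cover of anti-de Sitter space.

The proof of the next theorem uses the blow-up of curvature at the tip of a cone, as in \cite{ACGL09}, and at a Poincar\'e horizon, as in \cite{CHR00}.

\begin{theorem}\label{complete}
Let $(M,g)$ be a simply connected and geodesically complete Lorentzian spin manifold. Then $M$ has an imaginary Killing spinor whose Dirac current is not everywhere lightlike if and only if
\[M\cong H^k\times_{\cosh}M_1\]
for some $k\geq0$ and some complete, simply connected Lorentzian Einstein--Sasaki manifold $M_1$. If $M$ has an imaginary Killing spinor of Type $(I_b)$, in particular one whose Dirac current changes its causal type, then $M$ is the universal cover of anti-de Sitter space.
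\end{theorem}

\begin{pf}
\emph{Type $(I_b)$.} Since $M$ is simply connected, $U$ is globally defined. Let $q$ be the full contraction $\hat R^{abcd}\hat R_{abcd}$, a smooth function on $M$. The curvature of \eqref{cone2} is that of $h$. So $qU^4=|R_h|^2$ in the coordinates \eqref{m2}.

On $M\setminus\mathcal Z$ the fields $V$ and $\grad U$ span the $(z,\tau)$-planes. These are tangent to totally geodesic surfaces on which $qU^4$ is constant. Take $p\notin\mathcal Z$ and a lightlike geodesic starting at $p$ tangent to this plane. As $\operatorname{Hess}U=Ug$, the function $U$ is affine along it, and it is not constant. By completeness the geodesic reaches $\mathcal Z$ at a finite parameter. Up to that parameter $qU^4$ is constant and $q$ is bounded. Hence $|R_h|^2=0$ at $p$. So the cone is flat on a dense set, and $M$ is the complete simply connected space of curvature $-1$.

\emph{Type $(II)$.} Let $q_2$ be the squared norm of the curvature tensor of the Riemannian factor $C_2$. This is a globally defined smooth function on $M$. It vanishes where $y=0$, by Lemma \ref{euler}. Where $y>0$, the form \eqref{m4} shows that the integral curves of $-\grad y$ are unit speed geodesics, and $q_2\sinh^4y$ is constant along them. By completeness the geodesic starting at $p$ is defined on $[0,y(p)]$, and $y$ tends to $0$ at its end. Thus $q_2(p)=0$. So $E_2$ is flat, and it is spanned by orthonormal parallel fields $e_1,\dots,e_k$.

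We now split off these directions one at a time, as in \cite[Theorem 1.1]{Lst20}. The function $f=\la\xi,e_k\ra$ on $M$ satisfies $\operatorname{Hess}f=fg$ and $g(\grad f,\grad f)=1+f^2$. So $s_k=\operatorname{arsinh}f$ has unit gradient, and $\operatorname{Hess}s_k=\tanh s_k\,(g-ds_k^2)$. The gradient is geodesic, hence complete. Its flow gives an isometry
\[M\cong\big(\R\times M',\ ds_k^2+\cosh^2\!s_k\;g'\big),\qquad M'=\{f=0\}.\]
The hypersurface $M'$ is totally geodesic, complete and simply connected. Its cone is a leaf of $e_k^\perp$, so it inherits $E_1$, $J$ and $e_1,\dots,e_{k-1}$. After $k$ steps we arrive at a manifold $M_1$ whose cone is a leaf of $E_1$, hence Ricci-flat K\"ahler. The coordinates $s_1,\dots,s_k$ assemble to the metric of $H^k$, with $\prod_j\cosh s_j=\cosh y$.

\emph{The converse.} The cone over $H^k\times_{\cosh}M_1$ is a simply connected open subset of $\hat M_1\times\R^k$. Its holonomy algebra lies in $\mathfrak{su}(1,m)$. Among the (half) spinors annihilated by $\mathfrak{su}(1,m)$ choose an eigenvector of the centre of $\mathfrak u(1,m)$. Its eigenvalue is imaginary, so the operator $A$ of the resulting parallel spinor commutes with $\mathfrak u(1,m)$. Hence $A$ preserves $T\hat M_1$ and equals $cJ$ there. By \eqref{star}, $c\neq0$. So the spinor is of Type $(II)$, and its Dirac current is timelike.
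\end{pf}

The assumption on the Dirac current cannot be dropped.

\begin{example}\label{waves}\rm
Let $(N,h)$ be a complete, simply connected Riemannian manifold with a parallel spinor, and let $\alpha>0$. On $\R_+\times\R^2\times N$ take \eqref{m1} with $h_u=h$ and $H=-z^\alpha$. The construction in Proposition \ref{Ia} gives a global imaginary Killing spinor.

Along a geodesic $c$, the quantities $P=\dot u/z^2$, $Q=(\dot v-z^\alpha\dot u)/z^2$ and $C=h(\dot x,\dot x)/z^4$ are constant, and
\[g(\dot c,\dot c)=(\dot z/z)^2+(2PQ+C)z^2+P^2z^{\alpha+2}.\]
The sum of the last two terms is bounded below, so $\dot z/z$ is bounded. On a bounded parameter interval, $\log z$ and all velocities therefore stay bounded. Hence the metric is complete. By \eqref{ricci} it is Einstein only for $\alpha=n-1$.
\end{example}

\subsection{The compact case}

We first return to Type $(I_a)$ and to the global field $Z$ of \eqref{VZ}. Put $\kappa=\beta(V)$ and $b=\beta(Z)$.

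\begin{lemma}\label{div}
If $\varphi$ is of Type $(I_a)$, then $[V,Z]=\kappa V$, $\dv Z=n-1+\kappa$, and
\begin{equation}\label{key}
\dv\big((n-3-\kappa)Z+bV\big)=(n-1)(n-3).
\end{equation}
\end{lemma}

\begin{pf}
The first two formulas are immediate from \eqref{VZ}. Locally write $Z=Z_0+aV$ as in the proof of Proposition \ref{Ia}, where $\beta_0$ is a multiple of $V^\flat$. Inserting this into \eqref{VZ} gives
\[\beta=\beta_0+da+2aZ_0^\flat+a^2V^\flat .\]
So $\kappa=V(a)$ and $b=Z(a)+2a$. Therefore
\[V(b)=Z(\kappa)+[V,Z](a)+2\kappa=Z(\kappa)+\kappa^2+2\kappa .\]
Since $\dv V=0$, we obtain
\[\dv(\kappa Z-bV)=Z(\kappa)+\kappa(n-1+\kappa)-V(b)=(n-3)\kappa .\]
Subtracting this from $(n-3)\dv Z$ gives \eqref{key}.
\end{pf}

\begin{lemma}\label{invariant}
Let $M$ be compact, $n=3$, and $\varphi$ of Type $(I_a)$. Then every smooth function $F$ with $V(F)=0$ is constant.
\end{lemma}

\begin{pf}
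Since $V^\perp=\operatorname{span}(Z,V)$, we have $\grad F=GZ+F_1V$ with $G=Z(F)$ and a smooth function $F_1$. From $[V,Z]=\kappa V$ we get $V(G)=0$. As $V$ is Killing and preserves $F$, we have $0=[V,\grad F]=(\kappa G+V(F_1))V$. So $\kappa G^2=-\dv(F_1GV)$, and $\int_M\kappa G^2=0$. Integrating $\dv(G^2Z)=Z(G^2)+(2+\kappa)G^2$ now gives
\begin{equation}\label{decay}
\int_MZ(G^2)=-2\int_MG^2 .
\end{equation}

The flow $\Phi_\sigma$ of $Z$ preserves the line field $\R V$. So \eqref{decay} also applies to $F\circ\Phi_\sigma$, for which $G$ is replaced by $G\circ\Phi_\sigma$. Thus $I(\sigma)=\int_M(G\circ\Phi_\sigma)^2$ satisfies $I'=-2I$. Since $I$ is bounded on $\R$, it vanishes, and $G=0$.

We are left with $dF=F_1V^\flat$. Taking the exterior derivative and using $dV^\flat=2Z^\flat\wedge V^\flat$ gives $Z(F_1)=-2F_1$. As $F_1$ is bounded and $Z$ is complete, $F_1=0$.
\end{pf}

\begin{theorem}\label{compact}
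Let $(M,g)$ be a compact Lorentzian spin manifold of dimension $n\geq3$, not assumed to be complete, with an imaginary Killing spinor. Then $g(V,V)$ is constant, and one of the following holds.
\begin{enumerate}
\item $g(V,V)<0$, the manifold is Einstein--Sasaki, and $V$ is a constant multiple of the Reeb field.
\item $g(V,V)=0$, $n=3$, and $g=g_0+c\,V^\flat\otimes V^\flat$, where $c$ is a constant and $g_0$ is a Lorentzian metric of constant curvature $-1$.
\end{enumerate}
In particular $n$ is odd, and $M$ is Einstein--Sasaki if $n\geq4$.
\end{theorem}

\begin{pf}
Suppose first that the spinor is not of Type $(I_a)$. We use the maximum principle argument of Matveev and Mounoud \cite{MM10}. The function $F=g(V,V)=-\la A^2\xi,\xi\ra$ on $M$ is non-positive and not identically zero. We have $dF(X)=-2\la A^2\xi,X\ra$, so at a critical point $A^2\xi=F\xi$.

At a minimum $F<0$. So $A$ is not nilpotent and is of Type $(II)$. The eigenvectors of $A^2$ for eigenvalues other than $-\nu^2$ lie in $E_2$ and are spacelike. Hence $F=-\nu^2$ at every critical point, in particular at the maximum and at the minimum. So $F$ is constant and $A^2\xi=-\nu^2\xi$ everywhere. Differentiating gives $A^2=-\nu^2\,\Id$. Thus $A/\nu$ is a K\"ahler structure on the Ricci-flat cone, and we are in case 1.

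Now let the spinor be of Type $(I_a)$. Integrating \eqref{key} over $M$ gives $(n-1)(n-3)\operatorname{vol}(M)=0$. So $n=3$. In the coordinates \eqref{m1} we then have $H=H(u,z)$ and $V^\flat=z^{-2}du$. By \eqref{ricci},
\[\Ric+2g=\chi\,V^\flat\otimes V^\flat,\qquad\chi=-\tfrac12z^4\big(H_{zz}-H_z/z\big).\]
The first equation shows that $\chi$ is globally defined, and the second that $V(\chi)=0$. By Lemma \ref{invariant}, $\chi$ is constant.

Passing from $g$ to $g_0=g-c\,V^\flat\otimes V^\flat$ replaces $H$ by $H-cz^{-2}$ and $\chi$ by $\chi+4c$. For $c=-\chi/4$ the metric $g_0$ satisfies $\Ric=-2g_0$. In dimension three this means constant curvature $-1$.
\end{pf}

\begin{remark}\rm
\begin{enumerate}
\item Both cases of Theorem \ref{compact} occur. Examples for case 1 are the circle bundles over compact K\"ahler--Einstein manifolds of negative scalar curvature described in \cite{BL04}.

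For case 2 take $\Gamma\backslash SL(2,\R)$, with $\Gamma$ a cocompact lattice and $g_0$ the bi-invariant metric of curvature $-1$. The left-invariant spinors are imaginary Killing spinors, and the real ones have lightlike Dirac current. The map $X\mapsto X+\frac c2g_0(V,X)V$ is an isometry from $(TM,g)$ to $(TM,g_0)$, where $g=g_0+c\,V^\flat\otimes V^\flat$. It fixes $V$ and induces the identity on $V^\perp/V$. The connection in the proof of Lemma \ref{screen} does not depend on $H$, so by \eqref{confspin} the spinor is also Killing for $g$. Hence every $c$ occurs.

\item Our results reduce the Lorentzian problem to Einstein--Sasaki spaces, Riemannian spaces with parallel or Killing spinors, and admissible families. We do not classify these building blocks. Complete non-compact manifolds with everywhere lightlike Dirac current are described here only locally, by Proposition \ref{Ia}. Example \ref{waves} shows that they are not subject to the rigidity of Theorem \ref{complete}.
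\end{enumerate}
\end{remark}

\end{document}
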